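\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bl}{\square}
\newcommand{\sa}{\mathtt{a}}
\newcommand{\sbb}{\mathtt{b}}
\newcommand{\scc}{\mathtt{c}}
\newcommand{\se}{\mathtt{e}}
\newcommand{\tm}{\mathrm{tm}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\far}{\operatorname{far}}

\title{Small Universal Reversible Turing Machines by Hand:\\ Direct Constructions and the Two-State Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let URTM$(m,n)$ denote a universal reversible Turing machine that has $m$ states and $n$ symbols.
Yokoyama recently proved that such machines exist for 13 pairs $(m,n)$, nine of them new, and that none has two states, because halting is then decidable.
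We give simpler proofs of both theorems.
For existence, two tables of 34 and 42 quintuples and two short conversions replace the computer searches.
They give URTM$(3,35)$, URTM$(6,7)$, URTM$(15,4)$, URTM$(32,3)$, and URTM$(60,2)$, which cover all 13 pairs and improve 12 of them.
For two states, we count the visits to each cell, starting from the cell where the machine halts, and obtain a singly exponential bound on the length of a halting run.
\end{abstract}

\section{Introduction}

A Turing machine is reversible if each of its steps can be undone in only one way.
Since Bennett's work~\cite{Bennett} it has been known that reversible Turing machines (RTMs) can be universal, and one may ask how few states and symbols this takes.
Morita's book~\cite{Morita} gives nine small universal RTMs (URTMs) and leaves open whether two states suffice.

Yokoyama~\cite{Yokoyama} made progress on both sides.
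His existence theorem~\cite[Thm.~8]{Yokoyama} gives URTMs at the 13 points in the last column of Table~\ref{tab:points}.
Four are Morita's machines.
The others are derived from Morita's machines by conversions, mostly with the help of constraint solvers or randomized search, and are verified in Lean.
His two-state theorem~\cite[Thm.~9]{Yokoyama} says that halting is decidable for two-state RTMs, which answers Morita's question.

\paragraph{Contributions.}
We reprove these two main theorems in full.
\begin{itemize}
\item \emph{Existence} (Sections~\ref{sec:constr} and~\ref{sec:univ}).
We print two tables, prove that each simulates a simple recurrence, and apply two conversions.
The notion of universality is the strict one of~\cite{Yokoyama}, and the only result we quote is the universality of 2-tag systems.
The machines are also smaller: with three states we need 35 symbols instead of 600.
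\item \emph{Two states} (Section~\ref{sec:two}, which is independent of the constructions).
Two inequalities between the numbers of visits to adjacent cells bound the running time directly.
The proof in~\cite{Yokoyama} builds an auxiliary machine on the input window, studies its periodic orbits according to where the run halts, and then counts configurations.
None of this is needed, and the bound drops from doubly to singly exponential.
\end{itemize}
We do not treat the other results of~\cite{Yokoyama}, such as the three-state two-symbol case.
Our proofs are meant to be checked by hand and have not been formalized.

\begin{table}[ht]
\centering
\caption{The five machines and the points that they cover}
\label{tab:points}
\begin{tabular}{lll}
\toprule
Point & Construction & Points of~\cite{Yokoyama} covered \\
\midrule
$(3,35)$ & Table~\ref{tab:six} and Sect.~\ref{sec:three} & $(3,600)$, $(4,38)$, $(5,36)$ \\
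$(6,7)$ & Table~\ref{tab:six} & $(6,28)$, $(7,26)$, $(8,21)$, $(9,8)$, $(10,7)$ \\
$(15,4)$ & Table~\ref{tab:fifteen} & $(15,6)$, $(17,5)$, $(24,4)$ \\
$(32,3)$ & Table~\ref{tab:six} and Sect.~\ref{sec:digits} & $(32,3)$ \\
$(60,2)$ & Table~\ref{tab:fifteen} and Sect.~\ref{sec:digits} & $(85,2)$ \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
We know of no proofs of the two theorems other than those in~\cite{Yokoyama}.
A queue driven by a cyclic program is the idea of Cook's cyclic tag systems~\cite{Cook}, and the tape layout of our four-symbol machine follows Morita's machines~\cite[Ch.~7]{Morita}.
Describing each production by a single number is an idea that we recall from the language Grill Tag~\cite{Grill}.
Our six-state machine generates its program by finite differences modulo~2, using a form of the lamplighter automaton~\cite{GZ}.
Both conversions descend from Shannon's~\cite{Shannon}, whose reversible versions are in~\cite[Sect.~5.3]{Morita}.
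In particular, Section~\ref{sec:three} is a variant of~\cite[Lemma~5.10]{Morita} with the shared counters of~\cite{Yokoyama}.

For two states we keep, and reprove, Yokoyama's observations that cells and half-lines evolve independently of their surroundings and that adjacent blank half-lines can be compared by translation.
They are related to crossing sequences~\cite{Hennie} and to rotor walks on the line~\cite{MO}.
Counting outward from the final vertex is a standard way to bound a rotor walk on a finite graph; see, for example,~\cite{Arrival}.
What makes it apply here is that the run can halt only in the input window or next to it.

\section{Preliminaries}

Our definitions are those of~\cite{Yokoyama}, in lighter notation.

\begin{definition}[Machines]
A \emph{table} is a finite set of quintuples $[p,s,t,d,q]$, meaning: in state $p$, on reading $s$, write $t$, move by $d\in\{-1,0,1\}$, and enter the \emph{target} $q$.
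An \emph{instantaneous description} (ID) consists of a state, a head position, and a two-way infinite tape.
All our IDs have finitely many non-blank cells.
A run halts when no quintuple applies.

A table is \emph{deterministic} if $(p,s)$ determines the quintuple.
It is \emph{reversible} if $q$ determines $d$ and $(q,t)$ determines the quintuple.
An RTM is a table with both properties.
Its size $(m,n)$ counts the states that occur as $p$, and the symbols that occur in it together with the blank~$\bl$.
\end{definition}

A \emph{code} of an ID lists its state and the tape on either side of the head, with any number of trailing blanks.
A code \emph{belongs to} a table if its state and its non-blank symbols occur in the table.
Let $\tm(i)$ be the effective enumeration of deterministic tables used in~\cite{Yokoyama}.

\begin{definition}[Universality; $\mathrm{IsUTMStrict}$ in~\cite{Yokoyama}]
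\label{def:univ}
A table $U$ is \emph{universal} if there are total computable maps $\mathrm{enc}$ and $\mathrm{dec}$, the latter allowed to return ``none'', such that for every $i$ and every code $z$ belonging to $\tm(i)$:
\begin{enumerate}
\item $\mathrm{enc}(i,z)$ is a code belonging to $U$;
\item if $\tm(i)$ halts from $z$ in the ID $\beta$, then $U$ halts from $\mathrm{enc}(i,z)$, and $\mathrm{dec}$ sends every code of its halting ID to a code of $\beta$;
\item otherwise $U$ does not halt from $\mathrm{enc}(i,z)$.
\end{enumerate}
\end{definition}

A \emph{2-tag system} has a finite alphabet $\Sigma$, a production $P(y)\in\Sigma^*$ for each letter $y$, a halting letter $H$, and a start word $v$.
A step replaces a word $yy'u$ with $y\ne H$ by $uP(y)$.
The system halts when the word begins with $H$.

\begin{theorem}[Cocke and Minsky~\cite{CM}]
\label{thm:cm}
From $(i,z)$ one can compute a 2-tag system that halts if $\tm(i)$ halts from $z$, and makes infinitely many steps otherwise.
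\end{theorem}

The \emph{history} of such a system is the word $y_0y_1\cdots=vP(y_0)P(y_2)P(y_4)\cdots$, and the system halts if and only if some $y_{2j}$ is $H$.
The history splits into generations $v_0v_1\cdots$.
Here $v_0=v$, and $v_{j+1}$ is the concatenation of the productions of those letters of $v_j$ that have even position in the history.

\section{Constructions}
\label{sec:constr}

In this section each state is declared to be a \emph{left state} or a \emph{right state}, and every quintuple moves in the direction of its target.
We can then write a quintuple as a rule $(p,s)\to(q,t)$.
A set of rules is an RTM exactly when the left sides are distinct and the right sides are distinct.
In a printed table, this rule is the entry $t\,q$ in row $p$ and column $s$, so reversibility means that \emph{no entry occurs twice}.
In the two printed tables, $0$ is a non-blank symbol.

\subsection{Sum systems}

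\begin{definition}[Sum system]
A \emph{sum system} consists of a power of two $N$, a map $F:\mathbb Z_N\to\mathbb Z_N^3$, and residues $\eta,g_1,g_2,g_3\in\mathbb Z_N$.
It defines a sequence $(g_n)$ by
\[
\sigma_n=g_1+\dots+g_{n-1},\qquad (g_{3n+1},g_{3n+2},g_{3n+3})=F(\sigma_n)\qquad(n\ge1).
\]
It \emph{halts at step $n$} if $n$ is the least index with $\sigma_n=\eta$.
\end{definition}

Think of $g_n,\dots,g_{3n}$ as a queue.
Step $n$ appends $F(\sigma_n)$, removes $g_n$, and adds it to the running sum.

\begin{lemma}
\label{lem:sum}
From $(i,z)$ one can compute a sum system that halts if and only if $\tm(i)$ halts from $z$.
\end{lemma}

\begin{proof}
Take the tag system of Theorem~\ref{thm:cm}.
Pad $v$ and all productions with a new letter $\circ$ to a common length $2^\kappa\ge2$, obtaining $\hat v$ and $\hat P(y)$.
Let $\Lambda$ be the set of words over $\Sigma\cup\{\circ\}$ of lengths $1,2,4,\dots,2^\kappa$.
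Put $\varepsilon(u)=1$ if $u\in\Sigma$, and $\varepsilon(u)=0$ otherwise.
For $u\in\Lambda$ and $p\in\{0,1\}$ define
\[
(u',u'')=\begin{cases}
\text{the two halves of }u & \text{if }|u|>1,\\
(\hat P(u),\circ) & \text{if }u\in\Sigma\text{ and }p=0,\\
(\circ,\circ) & \text{otherwise.}
\end{cases}
\]
Let $(u_1,u_2,u_3)=(\circ,\hat v,\circ)$ and $(u_{3n+1},u_{3n+2},u_{3n+3})=(\circ,u_n',u_n'')$, where we use the parity $p_n=\sum_{j<n}\varepsilon(u_j)\bmod2$.

This sequence lists a ternary forest level by level.
In $\kappa$ levels the padded words are cut into single letters, in order, and the next level holds the padded productions of the letters with $p_n=0$.
By induction on the generations, the terms that lie in $\Sigma$ are $y_0,y_1,\dots$, and for such a term $p_n$ is the parity of its position in the history.
So the tag system halts if and only if $(u_n,p_n)=(H,0)$ for some $n$.

Identify $\Lambda$ with a subset of $\{0,\dots,M-1\}$, where $M$ is a power of two and $\circ=0$.
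Put $N=2M$, $\eta=H$, and
\[
\Delta(u',u'')=\bigl(u',\ u''-u'+M\varepsilon(u'),\ -u''+M\varepsilon(u'')\bigr).
\]
Let $(g_1,g_2,g_3)=\Delta(\hat v,\circ)$ and $F(u+Mp)=\Delta(u',u'')$, with $F=(0,0,0)$ on unused residues.
Induction on the triples gives $g_n=u_{n+1}-u_n+M\varepsilon(u_n)$, and these identities telescope to $\sigma_n=u_n+Mp_n$.
Hence $\sigma_n=\eta$ exactly when $(u_n,p_n)=(H,0)$.
\end{proof}

Both of our tables keep a queue of bits and run through a cyclic list of natural numbers, the \emph{instructions}.
The list is made of blocks $B(\sigma)$, $\sigma\in\mathbb Z_N$, in cyclic order, and a residue in the queue is represented by a word $111\,0^\ell$.
The invariant before step $n$ is:
\begin{equation}
\label{eq:inv}
\text{the queue represents }g_n,\dots,g_{3n},\text{ and the next instruction is the first of }B(\sigma_n).
\end{equation}
In particular, the queue never runs out.

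\subsection{Six states and seven symbols}

Table~\ref{tab:six} defines $U_6$.
Its only left state is $L$.
No entry is repeated, so it is an RTM.

\begin{table}[ht]
\centering
\caption{The machine $U_6$}
\label{tab:six}
$\begin{array}{c|ccccccc}
 & \bl & 0 & 1 & \se & \sa & \sbb & \scc \\ \hline
L & \bl C & 0L & 1L & \se L & \sa L & \sbb L & \scc L \\
C & - & \scc R_\se & \sa R_1 & \se C & \sa R_0 & \sbb D & \scc C \\
D & \bl L & - & - & - & \sa R_\se & \scc D & \sbb C \\
R_0 & 0D & 0R_0 & 1R_0 & \se R_0 & - & \sbb R_\se & \scc R_0 \\
R_1 & 1D & 0R_1 & 1R_1 & \se R_1 & - & - & - \\
R_\se & \se D & 0R_\se & 1R_\se & \se R_\se & \sbb R_1 & \scc R_1 & 0C
\end{array}$
\end{table}

A \emph{round} starts in state $L$ on the left blank of a tape
\[
\bl\;G\;\sa\;u\;\mu\;v\;\bl,\qquad G\in\{\sbb,\scc\}^*,\quad u,v\in\{0,1,\se\}^*,\quad \mu\in\{\sa,\sbb,\scc\}.
\]
We call $G$ the \emph{generator} and $\mu$ the \emph{marker}.
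The queue is $v$ with all letters $\se$ deleted.

\paragraph{The generator.}
Read $\scc$ and $C$ as the bit $0$, and $\sbb$ and $D$ as the bit $1$.
In crossing $G=t_{K-1}\cdots t_1t_0$, the head replaces each $t_j$ by $t_j+t_{j+1}\bmod 2$, where $t_K=0$, and comes out carrying the old $t_0$.
We call this bit the \emph{signal} of the round.

Any bit sequence $s$ whose period $K$ is a power of two can be made the sequence of signals.
Indeed, put $(\partial s)(n)=s(n)+s(n+1)\bmod 2$.
Repeated squaring gives $(\partial^Ks)(n)=s(n)+s(n+K)=0$.
So if $t_j=(\partial^js)(n)$ for all $j$ before a round, then the signal is $s(n)$, and $t_j=(\partial^js)(n+1)$ afterwards.

\paragraph{The marker.}
The head passes $\sa$ and crosses $u$, in state $R_0$ if the signal is $0$ and in state $R_\se$ if it is $1$.
The table then prescribes the following.
\begin{center}
\begin{tabular}{cll}
\toprule
Marker & Signal $0$ & Signal $1$ \\
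\midrule
$\sa$ & halt & become $\sbb$, append $1$ \\
$\sbb$ & append $\se$ & become $\scc$, append $1$ \\
$\scc$ & append $0$ & advance \\
\bottomrule
\end{tabular}
\end{center}
To \emph{advance}, the machine overwrites the marker with $0$ and moves in state $C$ to the first bit of the queue.
If this bit is $0$, it becomes the marker $\scc$ and $\se$ is appended.
If it is $1$, it becomes the marker $\sa$ and $1$ is appended.
To \emph{append} $y$, the state $R_y$ runs to the right end and writes $y$; then $D$ turns and $L$ returns to the left blank, ending the round.

Let the instruction $k$ be the string of signals $10^k$.
Starting and ending with the marker $\scc$, the machine therefore removes the first bit of the queue as follows.
\begin{itemize}
\item A bit $0$ uses one instruction $k$ and appends $0^k$.
\item A bit $1$ uses three instructions $k,k',k''$. It halts if $k>0$, and otherwise appends $111\,0^{k''}$.
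\end{itemize}

\paragraph{The program.}
Say that $111\,0^\ell$ represents $g$ if $9+\ell\equiv16g\pmod{16N}$.
Take blocks of 16 instructions,
\[
B(\sigma)=(h,\tau,k_1,\ 0,0,k_2,\ 0,0,k_3,\ 0,0,0,0,0,0,0).
\]
Here $h=1$ if $\sigma=\eta$ and $h=0$ otherwise; $111\,0^{k_j}$ represents the $j$th component of $F(\sigma)$; and $\tau$ makes the sum of the block divisible by $16N$.
The total number of signals in the $N$ blocks is then a multiple of $16N$.
Adding a suitable multiple of $16N$ to one $\tau$ makes it a power of two, so some generator produces $B(0),B(1),\dots$ cyclically.
Start with this generator, with $u$ empty, with $\mu=\scc$, and with $v$ representing $g_1,g_2,g_3$.

Assume~\eqref{eq:inv}, and let $111\,0^\ell$ be the word for $g_n$.
If $\sigma_n=\eta$, its first bit halts the machine.
Otherwise its three ones append words for $g_{3n+1},g_{3n+2},g_{3n+3}$.
Since $\ell\equiv7\pmod{16}$, its zeros use the seven remaining instructions of the block and then whole blocks.
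The number of zeros they append is thus a multiple of $16N$, which does not change the residue of the last word.
In all, $9+\ell\equiv16g_n$ instructions are used, so~\eqref{eq:inv} holds for $n+1$.
Hence $U_6$ halts if and only if the sum system does.

\subsection{Fifteen states and four symbols}

Table~\ref{tab:fifteen} defines $U_{15}$.
Its left states are $L_0,L_1,L_2,W$, and again no entry is repeated.

\begin{table}[ht]
\centering
\caption{The machine $U_{15}$}
\label{tab:fifteen}
$\begin{array}[t]{c|cccc}
 & \bl & 0 & 1 & \# \\ \hline
C & - & \bl L_0 & \#R_1 & - \\
L_0 & 1S & 0L_0 & 1L_0 & \#L_0 \\
S & - & 0S & \bl R_0 & \#W \\
R_0 & 0C & 0R_0 & 1R_0 & \#R_0 \\
W & \bl S & 0W & 1W & 1C \\
R_1 & 1D_1 & 0R_1 & 1R_1 & - \\
D_1 & 1D_2 & - & - & - \\
D_2 & 1D_3 & - & - & -
\end{array}
\qquad
\begin{array}[t]{c|cccc}
 & \bl & 0 & 1 & \# \\ \hline
D_3 & \bl L_1 & - & - & - \\
L_1 & 1E & 0L_1 & 1L_1 & \#L_1 \\
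E & - & \bl R_2 & \bl R_3 & - \\
R_2 & 0D_4 & 0R_2 & 1R_2 & \#R_2 \\
D_4 & \bl L_2 & - & - & - \\
L_2 & 0E & 0L_2 & 1L_2 & \#L_2 \\
R_3 & \bl W & 0R_3 & 1R_3 & \#R_3
\end{array}$
\end{table}

For instructions $k_1,\dots,k_p$, the tape is
\[
\bl\;0^{k_1}1\cdots0^{k_p}1\;\#\;u\;v\;\bl,\qquad u,v\in\{0,1\}^*,
\]
except that the $1$ cyclically preceding the next instruction is replaced by a blank, the \emph{pointer}.
The queue is $v$, and the head is on its first bit in state $C$.
\begin{itemize}
\item \emph{A bit $0$ skips one instruction.}
The bit is replaced by a blank, $L_0$ restores the $1$ at the pointer, and $S$ turns the next $1$ into the pointer.
If $S$ meets $\#$, then $W$ first takes the head back to the beginning of the list.
Finally $R_0$ restores the bit and enters $C$ on the next one.
\item \emph{A bit $1$ uses one instruction $k$ and appends $111\,0^k$, except that it halts at the first instruction of the list.}
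The bit is replaced by $\#$, the states $R_1,D_1,D_2,D_3$ append $111$, and $L_1$ restores the $1$ at the pointer.
If this was the last $1$ of the list, $E$ meets $\#$ and halts.
Otherwise the loop $E,R_2,D_4,L_2$ copies the $k$ zeros to the right end, and $E$ turns the next $1$ into the pointer.
Then $R_3$ runs to the right end, and $W$ returns to the nearest $\#$, restores the bit, and enters $C$ on the next one.
\end{itemize}

Now say that $111\,0^\ell$ represents $g$ if $3+\ell\equiv3g\pmod{3N}$.
Let $B(\sigma)$ consist of three numbers $k$ whose words $111\,0^k$ represent the components of $F(\sigma)$.
Write the list beginning with $B(\eta)$, put the pointer before $B(0)$, and let $v$ represent $g_1,g_2,g_3$.
Under~\eqref{eq:inv}, the word for $g_n$ halts the machine if $\sigma_n=\eta$.
Otherwise it appends words for $F(\sigma_n)$ and moves the pointer by $g_n$ blocks, which gives~\eqref{eq:inv} for $n+1$.
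Hence $U_{15}$ also halts if and only if the sum system does.

\subsection{Three states}
\label{sec:three}

Name the right states of $U_6$ as $q_0,\dots,q_4$.
The new machine has a left state $L$ and right states $A,B$.
For each symbol $s$ of $U_6$ it has the symbols $s,s_1,\dots,s_4$, which makes 35 in all.
Put
\[
\varphi(L,s)=(L,s),\qquad \varphi(q_0,s)=(A,s),\qquad \varphi(q_j,s)=(B,s_j)\quad(1\le j\le4).
\]
Replace each rule $(p,s)\to(q,t)$ by $\varphi(p,s)\to\varphi(q,t)$, and add, for all $s$ and $1\le j\le3$,
\[
(B,s)\to(L,s_1),\quad (L,s_{j+1})\to(A,s_j),\quad (A,s_j)\to(L,s_{j+1}),\quad (L,s_1)\to(B,s).
\]
The map $\varphi$ is injective.
The added left sides are distinct and lie outside its image, and the same holds for the added right sides.
So the result is an RTM.

Represent an ID of $U_6$ by applying $\varphi$ to its state and scanned symbol.
A rule with target $L$ or $q_0$ is simulated in one step.
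A rule with target $q_j$, $j\ge1$, writes $t_j$ and moves in state $B$ onto a symbol $u$, which becomes $u_1$.
The head then shuttles between the two cells, lowering the left index and raising the right one, until they hold $t_1u_j$.
The last added rule leaves $t\,u_j$ with $B$ scanning $u_j$, as required.
An ID is halting exactly when its representative is.

\subsection{Two and three symbols}
\label{sec:digits}

Let $T$ be $U_6$ or $U_{15}$.
Write its symbols as distinct pairs of digits, with $\bl$ as $00$; the digit $0$ is the new blank.
For a state $q$, let $\near_q s$ be the digit of $s$ that is met first when moving in the direction of $q$, and let $\far_q s$ be the other.
The new machine has states $\langle q,y\rangle$ and $[q,x]$, with the direction of $q$.
Each rule $(p,s)\to(q,t)$ becomes
\[
\bigl(\langle p,\near_p s\rangle,\ \far_p s\bigr)\to\bigl([q,\far_q t],\ \near_q t\bigr).
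\]
For each state $[q,x]$ that arises here and each digit $y$, we add
\[
\bigl([q,x],\ y\bigr)\to\bigl(\langle q,y\rangle,\ x\bigr).
\]
The left sides are distinct, and so are the right sides.

When $T$ scans $s$ in state $p$, the new machine is in state $\langle p,\near_p s\rangle$ and scans a single cell holding $\far_p s$.
Every other symbol of $T$ occupies two cells.
A step of $T$ is simulated by two steps, which write the two digits of $t$ and pick up the near digit of the next symbol.
Again halting IDs correspond.

For $U_{15}$ and binary digits there are at most $15(2+2)=60$ states.
For $U_6$, write the six non-blank symbols as the pairs in $\{0,1,2\}\times\{1,2\}$.
No rule writes $\bl$ on entering one of the right states $R_0,R_1,R_\se,D$, so for these $q$ the state $[q,0]$ does not arise.
This leaves at most $4\cdot5+2\cdot6=32$ states.

\section{The five URTMs and their universality}
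\label{sec:univ}

\begin{theorem}[Existence]
Let $(m_0,n_0)$ be one of $(3,35)$, $(6,7)$, $(15,4)$, $(32,3)$, $(60,2)$.
For all $m\ge m_0$ and $n\ge n_0$ there is a universal RTM of size exactly $(m,n)$.
In particular, there is one at each of the 13 points in the last column of Table~\ref{tab:points}.
\end{theorem}

\begin{proof}
Let $U$ be one of the five machines.
From $(i,z)$, Section~\ref{sec:constr} computes a sum system and an ID belonging to $U$, from which $U$ halts if and only if $\tm(i)$ halts from $z$.
The head never goes to the left of the blank at the left end of the displayed tape (or of its digits).
If the sum system halts at step $n$, then by~\eqref{eq:inv} the halting ID of $U$ has at least $n$ non-blank cells.

Number the pairs $(i,z)$ effectively by the positive integers.
Let $\mathrm{enc}(i,z)$ be the ID above, with the number of $(i,z)$ written in unary in the unvisited part on the left and followed there by a blank.
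Conditions~1 and~3 of Definition~\ref{def:univ} hold.

Given a code with $\nu>0$ non-blank cells, the decoder reads $(i,z)$ from the length of the leftmost non-blank run, and runs the corresponding sum system for $\nu$ steps.
If the system halts within that time, then $\tm(i)$ halts from $z$ by Lemma~\ref{lem:sum}, and the decoder recomputes its halting ID and returns a code of it.
In all other cases it returns ``none''.
This map is total and computable, ignores trailing blanks, and satisfies condition~2.

Finally we pad the table.
For each extra symbol $s$, add $[q,s,s,d,q]$, where $q$ is the start state and $d$ is its direction.
For each extra state $q'$, add $[q',\bl,\bl,1,q']$.
The table remains an RTM, and its runs on encoded inputs do not change.
\end{proof}

\section{Nonexistence of URTMs with two states}
\label{sec:two}

\begin{theorem}[Two states]
\label{thm:two}
Let $T$ be an RTM with at most two states and with $r$ quintuples.
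Suppose that the head and all non-blank cells of an ID lie in an interval of $w$ cells.
If $T$ halts from this ID, it does so within $2(r+1)^{2w+4}$ steps.
Hence one algorithm decides halting for all such tables and all finite IDs.
\end{theorem}

Stationary moves and any number of uncounted halting states are allowed.

\begin{corollary}
No RTM with at most two states is universal.
Indeed, there is a machine $\tm(i)$ that none of them simulates.
\end{corollary}

For the corollary, take $\tm(i)$ with an undecidable halting problem.
A computable encoding that preserves halting and non-halting would make that problem decidable, whatever is required of the decoder.
The theorem rests on a lemma that assumes neither reversibility nor a bound on the number of states.

\begin{lemma}
\label{lem:visits}
Let $T$ be a deterministic table with $r$ quintuples, in which all left moves have the same target and all right moves have the same target.
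Suppose that the head and all non-blank cells initially lie in $[a,b]$, and put $w=b-a+1$.
Then a halting run has fewer than $2(r+1)^{2w+4}$ steps.
\end{lemma}

\begin{proof}
We may assume $r\ge1$.
Let the run halt on cell $h$, and let $v(x)$ be the number of its IDs with the head on $x$, which we call the \emph{visits} to $x$.

The \emph{record} of an interval $I$ lists the state, the head position, and the contents of $I$ at those times when the head is in $I$.
Each entry determines the next one, if there is one, by a rule that commutes with translation.
This is because $I$ does not change while the head is away, and the head can come back only at the end where it left, in a known state.
We use this fact for a half-line and for a single cell.

\begin{enumerate}
\item \emph{If a cell $x>b$ is visited, then $h\le x$ and $v(x+1)<v(x)$.}
The half-lines $[x,\infty)$ and $[x+1,\infty)$ are initially blank and can be entered only in the same state.
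The record of the second is shorter, so after translation it is a proper prefix of the record of the first.
A proper prefix contains no halting entry, whence $h\le x$.
The last entry for $[x,\infty)$ is therefore a visit to $x$.
The prefix omits this entry, so $v(x+1)<v(x)$.

\item \emph{Every cell $x$ satisfies $v(x)\le(r+1)^{|x-h|+1}$.}
Call a visit \emph{inward} if the machine halts there or next moves closer to $h$.
The last visit to $x$ is inward.
Any $r+1$ consecutive visits to $x$ include an inward one: otherwise two of them would use the same quintuple, and the record of $\{x\}$ would cycle through non-inward entries from then on.
So $v(x)$ is at most $r+1$ times the number of inward visits to $x$.
This number is $1$ for $x=h$.
For $x\ne h$ it is at most $v(x')$, where $x'$ is the neighbor of $x$ toward $h$.
The claim follows by induction on $|x-h|$.
\end{enumerate}

By step~1 and its mirror image, $h\in[a-1,b+1]$.
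By step~2, $v\le V=(r+1)^{w+2}$ on this interval.
By step~1 again, $v$ decreases strictly, until it vanishes, as we move outward from $a-1$ or $b+1$.
So the number of IDs in the run is
\[
\sum_x v(x)\le wV+2(1+2+\dots+V)=V(w+1+V)\le2V^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let the states of $T$ be among $q_0,q_1$.
Delete the quintuples with any other target.
This shortens a halting run by at most one step.
If Lemma~\ref{lem:visits} applies to the remaining table, we are done.

Otherwise $q_0$ and $q_1$ are entered by moves in the same direction, say to the right, and by reversibility every quintuple moves right.
If the head reached the third cell to the right of the initial interval, it would have met two of these three cells in the same state, with only blanks ahead, and the run would repeat forever.
So a halting run of the remaining table has at most $w+1$ steps.
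\end{proof}

\section{Conclusion}

The existence and the two-state theorems of~\cite{Yokoyama} both have short proofs that need no computer.
The two proofs meet at a sharp boundary.
With one target for left moves and one for right moves, halting is decidable even without reversibility.
With a second target for right moves, a reversible machine with 35 symbols is universal.

We have no reason to think that our five machines are minimal.
The searches and the symbol merging of~\cite{Yokoyama} could be run on Tables~\ref{tab:six} and~\ref{tab:fifteen}, and the least number of symbols of a three-state URTM remains unknown.

\end{document}
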